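# Hitting probabilities for hyperbolic SPDEs from Itô's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalang and Nualart proved that the hitting probabilities of a uniformly elliptic system of $d$ hyperbolic SPDEs in the plane are comparable to the $(d-4)$-dimensional Newtonian capacity. We give a short proof without Malliavin calculus. Along an increasing line segment, the solution is an Itô process whose covariance rate is again an Itô process. One application of Itô's formula, to a Gaussian kernel with a cubic correction in the exponent, then gives both density bounds that are needed. The proof uses only two derivatives of the diffusion coefficient. It also removes the loss in the exponent from the known estimate for equations with drift.

## 1. The theorem and earlier work

Let $W$ be an $\mathbb R^d$-valued Brownian sheet on $\mathbb R_+^2$, with completed natural filtration $(\mathcal F_t)$. For parameters $s,t\in\mathbb R^2_+$, the order $s\le t$ and the minimum $s\wedge t$ are taken coordinatewise, and $\|t-s\|=|t_1-s_1|+|t_2-s_2|$. Let $X$ be a continuous adapted solution of

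$$
X_t=\int_{[0,t]}\sigma(X_z)\,dW_z+\int_{[0,t]}\beta(X_z)\,dz,\qquad t\in\mathbb R_+^2. \tag{1}
$$

We make the following assumption.

**(H)** The map $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$ is $C^2$ and is bounded together with its first two derivatives. The matrix $\alpha=\sigma\sigma^{\mathsf T}$ satisfies $\alpha\ge\rho^2\,\mathrm{Id}$ for some $\rho>0$. The drift $\beta$ is bounded and Borel.

A unique solution exists if, for example, $\beta$ is also Lipschitz.

Fix $0<a<b<\infty$ and $M>0$, and put

$$
k(x)=\begin{cases}1,&d\le3,\\ \log(3M/|x|),&d=4,\\ |x|^{4-d},&d\ge5,\end{cases}
\qquad
\mathcal E(\mu)=\iint k(x-y)\,\mu(dx)\,\mu(dy).
$$

The capacity of a compact set $A$ is $\operatorname{Cap}_{d-4}(A)=1/\inf_\mu\mathcal E(\mu)$, where $\mu$ ranges over the probability measures on $A$.

**Theorem 1.** *Assume (H). There is a constant $C$, depending only on $d,a,b,M,\rho$ and the bounds in (H), such that for every compact $A\subset\{|x|<M\}$,*

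$$
C^{-1}\operatorname{Cap}_{d-4}(A)\le\mathbb P\{\exists\,t\in[a,b]^2:X_t\in A\}\le C\operatorname{Cap}_{d-4}(A).
$$

Exhausting $(0,\infty)^2$ by squares shows that a compact set is polar if and only if its capacity vanishes. In particular, points are polar if and only if $d\ge4$.

### Known results

Khoshnevisan and Shi [10] proved this estimate for the Brownian sheet. The main theorem of Dalang and Nualart [6, Theorem 5.1] is Theorem 1 for $\beta=0$ and for $\sigma$ having bounded derivatives of all orders. For equations with a bounded drift, they use Girsanov's theorem and obtain the weaker bounds $C_\varepsilon^{-1}\operatorname{Cap}_{d-4}(A)^{1+\varepsilon}$ and $C_\varepsilon\operatorname{Cap}_{d-4}(A)^{1/(1+\varepsilon)}$ [6, Corollary 5.3].

Most of the work in [6] goes into estimating conditional densities:

- The upper estimate uses conditional Malliavin calculus, iterated Skorohod integrals, and negative moments of the Malliavin determinant.
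- The lower estimate uses Kohatsu-Higa's theorem [11], whose hypotheses are checked through Itô–Taylor expansions of arbitrary order.

I know of no other proof of their theorem. Later work on nonlinear heat and wave equations also relies on Malliavin calculus; see [5, 7, 8]. So do Bally's lower bounds for densities of Itô processes [1]. Methods that avoid Malliavin calculus give existence and Besov regularity of densities [9, 13]. They also give pointwise bounds when the diffusion coefficient is constant, or can be made constant by a change of variables [2, 12].

### What is new

Lemmas 2 and 3 below replace all of Section 4 of [6], together with [11]. Lemma 2 bounds the density of a non-Markovian Itô process from above and below by a single calculation. Lemma 3 shows that this applies to (1). The resulting bounds are cruder at infinity than those of [6], but only bounded distances matter for Theorem 1.

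The drift needs no separate treatment, which is why the loss of $\varepsilon$ disappears. The smoothness required of $\sigma$ drops from $C^\infty$ to $C^2$.

The Gaussian with frozen coefficients goes back to Levi's parametrix, and the comparison of heat kernels with explicit sub- and supersolutions is classical (see, for example, [4]). The passage from densities to capacity in Section 4 follows the method of [10] and [6]. We prove it in full, in a shortened form that needs neither proper kernels nor truncation.

### Standard facts used

Besides one-parameter stochastic calculus, we use three basic facts about the Brownian sheet; see [3].

**(F1)** Let $\phi$ be bounded, predictable and matrix-valued, and let $\gamma$ parametrize an increasing line segment. Then $\int_{[0,\gamma(u)]}\phi\,dW$ is a continuous $(\mathcal F_{\gamma(u)})$-martingale. Its bracket has the same increments as $\int_{[0,\gamma(u)]}\phi\phi^{\mathsf T}dz$.

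**(F2)** The fields $\mathcal F_s$ and $\mathcal F_t$ are conditionally independent given $\mathcal F_{s\wedge t}$.

**(F3)** (Cairoli's inequality.) For $Z\in L^2$ and finite $D\subset\mathbb R_+^2$,
$$\mathbb E\Big[\max_{s\in D}\mathbb E[Z\mid\mathcal F_s]^2\Big]\le16\,\mathbb E[Z^2].$$
In view of (F2), this is Doob's inequality applied once in each coordinate.

**Notation.** Let $g_h(x)=(2\pi h)^{-d/2}e^{-|x|^2/(2h)}$, $P_hf=g_h*f$ and $P_0f=f$. Let $\varphi_\eta$ be the uniform probability density on $\{|x|\le\eta\}$. The positive constants $c,C$ may change from line to line.

## 2. Density bounds for an Itô process

Work on a time interval $[0,h]$ with a filtration $(\mathcal G_u)$. For continuous semimartingales whose finite variation parts and brackets are absolutely continuous, write

$$
Z_u=Z_0+\text{local martingale}+\int_0^u(\mathcal LZ)_v\,dv,\qquad \Gamma(Z,Z')=\frac{d\langle Z,Z'\rangle}{du}.
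$$

Call $Z$ *$\Lambda$-tame* if $|\mathcal LZ|\le\Lambda$ and $\Gamma(Z,Z)\le\Lambda$. For vectors and matrices this is meant entrywise. Two $\Lambda$-tame processes satisfy $|\Gamma(Z,Z')|\le\Lambda$. By Itô's formula, a $C^2$ function with bounded first and second derivatives maps tame processes to tame processes, with a controlled constant.

**Lemma 2.** *Let $0<h\le\Lambda$. Let $Y$ be an $\mathbb R^d$-valued process and $V$ a symmetric matrix-valued process, both $\Lambda$-tame, such that*

$$
\Gamma(Y_i,Y_j)=V_{ij},\qquad \Lambda^{-1}\mathrm{Id}\le V\le\Lambda\,\mathrm{Id}.
$$

*Then, for every Borel $f\ge0$, almost surely,*

$$
c\,(\ell_h*f)(Y_0)\le\mathbb E[f(Y_h)\mid\mathcal G_0]\le C\big(\|f\|_{L^1}+P_{2\Lambda h}f(Y_0)\big), \tag{2}
$$

*where $\ell_h(x)=h^{-d/2}\exp\big(-C(|x|^2+|x|^3)/h\big)$. The constants depend only on $d$ and $\Lambda$.*

*Proof.* The process $U=V^{-1}$ is bounded and tame, because inversion is smooth near the compact set of matrices in which $V$ takes its values. Fix $y\in\mathbb R^d$, $\varepsilon\in(0,1]$ and $\kappa\in\mathbb R$. For $0\le u\le h$, set

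$$
\xi=Y_u-y,\qquad r=|\xi|,\qquad \tau=h+\varepsilon-u,
$$

$$
S=\xi\cdot U\xi+\kappa r^3,\qquad F=\tau^{-d/2}e^{-S/(2\tau)}.
$$

If $Y$ were a Brownian motion and $\kappa=0$, then $F$ would be a martingale. The term $\kappa r^3$ will absorb the errors caused by the drift of $Y$ and the motion of $V$.

*Step 1: the calculation.* Itô's formula gives

$$
\frac{\mathcal LF}{F}=\frac{d-\mathcal LS}{2\tau}+\frac{\Gamma(S,S)-4S}{8\tau^2}. \tag{3}
$$

The function $|\xi|^3$ is $C^2$, with gradient $3r\xi$ and Hessian $O(r)$. Hence, with $w=2U\xi+3\kappa r\xi$,

$$
\mathrm dS=w\cdot \mathrm dY+\xi\cdot(\mathrm dU)\xi+\Big[\operatorname{tr}(UV)+2\sum_{i,j}\xi_i\,\Gamma(U_{ij},Y_j)+O(|\kappa|r)\Big]\mathrm du .
$$

Since $\operatorname{tr}(UV)=d$, it follows that

$$
|\mathcal LS-d|\le C(1+|\kappa|)(r+r^2). \tag{4}
$$

It also follows that $\Gamma(S,S)=w\cdot Vw+O(|w|r^2+r^4)$. Using $UV=\mathrm{Id}$, we expand

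$$
w\cdot Vw=4\,\xi\cdot U\xi+12\kappa r^3+9\kappa^2r^2\,\xi\cdot V\xi .
$$

Therefore

$$
\Gamma(S,S)-4S=8\kappa r^3+9\kappa^2r^2\,\xi\cdot V\xi+R,\qquad |R|\le C_0\big(r^3+(1+|\kappa|)r^4\big), \tag{5}
$$

where $C_0$ depends only on $d$ and $\Lambda$, and not on $\kappa$.

*Step 2: the choice of $\kappa$.* Fix $K$ so large that $8K\ge C_0+2$ and $9K^2/\Lambda\ge C_0(1+K)$. Write $S_\pm,F_\pm$ for $S,F$ with $\kappa=\pm K$. By (5), there is $\delta\in(0,1)$, depending only on $d$ and $\Lambda$, such that

$$
\begin{aligned}
&\Gamma(S_+,S_+)-4S_+\ge r^3&&\text{everywhere},\\
&\Gamma(S_-,S_-)-4S_-\le -r^3\quad\text{and}\quad S_-\ge r^2/(2\Lambda)&&\text{on }\{r\le\delta\}.
\end{aligned}
$$

Insert these bounds and (4) into (3), and put $\zeta=r/\sqrt\tau$. Everywhere for the sign $+$, and on $\{r\le\delta\}$ for the sign $-$, we obtain

$$
\pm\frac{\mathcal LF_\pm}{F_\pm}\ \ge\ \frac{r^3}{8\tau^2}-\frac{C(r+r^2)}{\tau}
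\ =\ \frac1{\sqrt\tau}\Big(\frac{\zeta^3}8-C\zeta-C\sqrt\tau\,\zeta^2\Big)\ \ge\ -\frac{C'}{\sqrt\tau}. \tag{6}
$$

The last step uses $\tau\le\Lambda+1$. The point of (6) is that $\tau^{-1/2}$ is integrable, uniformly in $\varepsilon$.

*Step 3: a submartingale and a supermartingale.* Choose a smooth $\chi:\mathbb R^d\to[0,1]$ that equals $1$ on $\{|x|\le\delta/2\}$ and $0$ on $\{|x|\ge\delta\}$. Put $G=\chi(\xi)F_-$. Then

$$
\mathcal LG=\chi(\xi)\,\mathcal LF_-+F_-\,\mathcal L\big(\chi(\xi)\big)-\frac{F_-}{2\tau}\,\Gamma\big(\chi(\xi),S_-\big).
$$

The last two terms vanish unless $\delta/2\le r\le\delta$. On that shell their absolute values are at most
$$C(1+\tau^{-1})\,\tau^{-d/2}e^{-\delta^2/(16\Lambda\tau)}\le C.$$
Together with (6), this gives a constant $C_1=C_1(d,\Lambda)$ such that

$$
\mathcal LF_+\ge-C_1\tau^{-1/2}F_+,\qquad \mathcal LG\le C_1\tau^{-1/2}(1+G).
$$

Thus $e^{-2C_1\sqrt\tau}F_+$ has nonnegative drift, and $e^{2C_1\sqrt\tau}(1+G)$ has nonpositive drift. Both processes are bounded, since $0\le F_+,G\le\varepsilon^{-d/2}$. They are therefore a submartingale and a supermartingale, and

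$$
\mathbb E[F_+(h)\mid\mathcal G_0]\ge c\,F_+(0),\qquad \mathbb E[G(h)\mid\mathcal G_0]\le C\,(1+G(0)). \tag{7}
$$

*Step 4: the limit $\varepsilon\to0$.* For $\sqrt\varepsilon\le\delta/2$, the definitions give

$$
\begin{aligned}
F_+(h)&\le C\,g_{\Lambda\varepsilon}(Y_h-y),&\qquad F_+(0)&\ge\ell_{h+\varepsilon}(Y_0-y),\\
G(h)&\ge c\,\varphi_{\sqrt\varepsilon}(Y_h-y),& G(0)&\le C\,g_{2\Lambda(h+\varepsilon)}(Y_0-y).
\end{aligned}
$$

Let $f\ge0$ be continuous with compact support. Multiply (7) by $f(y)$, integrate in $y$, and let $\varepsilon\to0$. Both $g_{\Lambda\varepsilon}*f$ and $\varphi_{\sqrt\varepsilon}*f$ converge uniformly to $f$, so (2) holds for such $f$.

After integration over any event in $\mathcal G_0$, the inequalities (2) compare Radon measures on $\mathbb R^d$ tested against $f$. They therefore extend to all Borel $f\ge0$. ∎

## 3. The solution along a segment

Put $I=[a,b]^2$, $J=[a,b+1]^2$ and $B=\{x\in\mathbb R^d:|x|\le M\}$. From now on, constants depend only on the quantities listed in Theorem 1.

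**Lemma 3.** *Let $t\in J$, and let $s\le t$ with $s\ne t$. Suppose that either $s\in J$ or $s=(0,t_2)$. Put*

$$
h=\|t-s\|,\qquad n=(t-s)/h,\qquad\gamma(u)=s+un\quad(0\le u\le h).
$$

*Then $Y_u=X_{\gamma(u)}$ satisfies the hypotheses of Lemma 2 in the filtration $\mathcal G_u=\mathcal F_{\gamma(u)}$, with a constant $\Lambda$ independent of $s$ and $t$.*

*Proof.* The area of $[0,\gamma(u)]$ grows at the rate $n_1\gamma_2(u)+n_2\gamma_1(u)$, which lies in $[a,b+1]$ in both cases. For $q\le t$, multiply the integrands in (1) by $\mathbf 1_{[0,q]}$ and apply (F1). This shows that $u\mapsto X_{\gamma(u)\wedge q}$ is tame, uniformly in $q$. By (H), so is $u\mapsto\alpha(X_{\gamma(u)\wedge q})$.

In particular $Y$ is tame. By (F1), its covariance rate is

$$
V_u=\frac{d}{du}\int_{[0,\gamma(u)]}\alpha(X_z)\,dz
=n_1\int_0^{\gamma_2(u)}\alpha(X_{(\gamma_1(u),v)})\,dv+n_2\int_0^{\gamma_1(u)}\alpha(X_{(v,\gamma_2(u))})\,dv .
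$$

Hence $a\rho^2\,\mathrm{Id}\le V\le C\,\mathrm{Id}$.

It remains to show that $V$ is tame. The two integrals on the right are treated in the same way. The first equals

$$
\int_0^{t_2}\alpha\big(X_{\gamma(u)\wedge(t_1,v)}\big)\,dv-\big(t_2-\gamma_2(u)\big)\,\alpha(Y_u). \tag{8}
$$

The last term of (8) is tame by the product rule. The first term is an integral of bounded, uniformly tame processes, and we check that it is tame too.

Itô's formula splits each entry of the integrand into its initial value, the integral of a bounded and jointly measurable drift, and a uniformly bounded continuous martingale $N^v$. The drift stays bounded after integration in $v$. The martingales satisfy

$$
\mathbb E\big[(N^v_{u'}-N^v_u)^2\mid\mathcal G_u\big]\le C(u'-u),\qquad u\le u'.
$$

By the Cauchy–Schwarz inequality, the continuous martingale $N=\int_0^{t_2}N^v\,dv$ satisfies the same inequality with a new constant $C$. Then $Cu-\langle N\rangle_u$ is a continuous submartingale of finite variation, so it is nondecreasing. This says that $d\langle N\rangle_u\le C\,du$. ∎

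**Corollary 4.** *There are constants $c,C,\theta,\lambda>0$ with the following properties.*

(i) *For $t\in J$, the vector $X_t$ has a density that is at most $C$ on $\mathbb R^d$ and at least $c$ on $B$.*

(ii) *For $s\le t$ in $J$ and every Borel probability density $f$ vanishing outside $B$, almost surely,*

$$
c\,\mathbf 1_{\{X_s\in B\}}\,P_{\theta\|t-s\|}f(X_s)\ \le\ \mathbb E[f(X_t)\mid\mathcal F_s]\ \le\ C\big(1+P_{\lambda\|t-s\|}f(X_s)\big).
$$

*Proof.* Apply Lemmas 2 and 3. For (i), take $s=(0,t_2)$, so that $Y_0=0$ and $h=t_1\in[a,b+1]$. For (ii), take $\lambda=2\Lambda$, and note that $\ell_h(x)\ge c\,g_{\theta h}(x)$ for $|x|\le2M$ if $\theta$ is small enough. The case $s=t$ is trivial. ∎

## 4. Proof of Theorem 1

### The kernel

For any fixed $\nu,L>0$,

$$
\int_0^Lh\,g_{\nu h}(x)\,dh\asymp k(x),\qquad |x|\le2M, \tag{9}
$$

where $\asymp$ means that each side is at most a constant times the other. Indeed, for $x\neq0$ the substitution $h=|x|^2v$ turns the left side into a constant multiple of

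$$
|x|^{4-d}\int_0^{L/|x|^2}v^{1-d/2}e^{-1/(2\nu v)}\,dv .
$$

As $x\to0$, this last integral converges if $d\ge5$, is of order $\log(1/|x|)$ if $d=4$, and is of order $|x|^{d-4}$ if $d\le3$. At $x=0$, both sides of (9) are finite exactly when $d\le 3$.

Consequently, every probability measure $\mu$ on $B$ satisfies

$$
\mathcal E(\mu)\asymp\int_0^1h\,\|g_{h/2}*\mu\|_{L^2}^2\,dh\qquad\text{and}\qquad \mathcal E(\mu)\ge c. \tag{10}
$$

### The second moment

Let $f$ be a bounded Borel probability density vanishing outside $B$. Write $\mathcal E(f)$ for the energy of $f(x)\,dx$, which is finite because $k$ is locally integrable. Put $Z_f=\int_Jf(X_t)\,dt$. We claim that

$$
\mathbb E[Z_f^2]\le C\,\mathcal E(f). \tag{11}
$$

For $s,t\in J$, let $m=s\wedge t\in J$, so that $\|s-m\|+\|t-m\|=\|t-s\|$. We use (F2), then Corollary 4(ii), and then Corollary 4(i) with the semigroup property:

$$
\begin{aligned}
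\mathbb E[f(X_s)f(X_t)]
&=\mathbb E\Big[\mathbb E[f(X_s)\mid\mathcal F_m]\;\mathbb E[f(X_t)\mid\mathcal F_m]\Big]\\
&\le C\,\mathbb E\Big[\big(1+P_{\lambda\|s-m\|}f(X_m)\big)\big(1+P_{\lambda\|t-m\|}f(X_m)\big)\Big]\\
&\le C\big(1+\langle f,P_{\lambda\|t-s\|}f\rangle_{L^2}\big).
\end{aligned}
$$

Integrating over $s,t\in J$ and using (9) and (10), we get

$$
\mathbb E[Z_f^2]\le C+C\int_0^{2(b+1)}h\,\langle f,P_{\lambda h}f\rangle_{L^2}\,dh\le C\,\mathcal E(f).
$$

This proves (11).

In what follows, $A_\varepsilon$ is the closed $\varepsilon$-neighbourhood of $A$, with $\varepsilon$ so small that $A_\varepsilon\subset B$. We write $p=\mathbb P\{X(I)\cap A\ne\varnothing\}$.

### The lower bound

Let $\mu$ be a probability measure on $A$, and put $f=\varphi_\varepsilon*\mu$. This is a bounded probability density vanishing outside $A_\varepsilon$. Convolution with $\varphi_\varepsilon$ is a contraction of $L^2$, so (10) gives $\mathcal E(f)\le C\mathcal E(\mu)$. By the Cauchy–Schwarz inequality, Corollary 4(i) and (11),

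$$
\mathbb P\{X(I)\cap A_\varepsilon\ne\varnothing\}\ \ge\ \mathbb P\Big\{\int_If(X_t)\,dt>0\Big\}\ \ge\ \frac{\big(\mathbb E\int_If(X_t)\,dt\big)^2}{\mathbb E[Z_f^2]}\ \ge\ \frac c{\mathcal E(\mu)}.
$$

Since $X(I)$ and $A$ are compact, the left side decreases to $p$ as $\varepsilon\downarrow0$. Taking the supremum over $\mu$ gives $p\ge c\operatorname{Cap}_{d-4}(A)$.

### The upper bound

We may assume $p>0$. Fix $\varepsilon$. If $X(I)$ meets $A$, then by continuity $X_s\in A_\varepsilon$ for some rational $s\in I$. Hence there is a finite set $D\subset I$ such that the event

$$
H=\{X_s\in A_\varepsilon\text{ for some }s\in D\}
$$

has probability at least $p/2$. Enumerate $D$ in any order. On $H$, let $T$ be the first $s\in D$ with $X_s\in A_\varepsilon$.

The law of $X_T$ given $H$ is dominated by $\mathbb P(H)^{-1}\sum_{s\in D}\mathbb P\{X_s\in\cdot\,\}$. By Corollary 4(i), it has a bounded density $f$, which we take to vanish outside $A_\varepsilon$. In particular $0<\mathcal E(f)<\infty$.

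For $s\in I$, the triangle $\{t\ge s:\|t-s\|\le1\}$ lies in $J$. So Corollary 4(ii) and (9) give, almost surely on $\{X_s\in B\}$,

$$
\mathbb E[Z_f\mid\mathcal F_s]\ \ge\ c\int_0^1h\,P_{\theta h}f(X_s)\,dh\ \ge\ c\,(k*f)(X_s).
$$

Therefore $\max_{s\in D}\mathbb E[Z_f\mid\mathcal F_s]\ge c\,(k*f)(X_T)$ on $H$. By the definition of $f$, we have $\mathbb E[(k*f)(X_T)\mid H]=\mathcal E(f)$. Now (11), (F3) and Jensen's inequality yield

$$
C\,\mathcal E(f)\ \ge\ \mathbb E\Big[\max_{s\in D}\mathbb E[Z_f\mid\mathcal F_s]^2\Big]\ \ge\ c\,\mathbb P(H)\,\mathcal E(f)^2 .
$$

Thus $\mathcal E(f)\le C/p$, with $C$ independent of $\varepsilon$ and $D$.

We have found, for every small $\varepsilon$, a probability measure on $A_\varepsilon$ of energy at most $C/p$. Along some sequence $\varepsilon\to0$, these measures converge weakly to a probability measure $\mu$ on $A$. The function $k(x-y)$ is nonnegative and lower semicontinuous on $B\times B$, so $\mathcal E(\mu)\le C/p$. Hence

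$$
p\le C/\mathcal E(\mu)\le C\operatorname{Cap}_{d-4}(A).
$$

This completes the proof of Theorem 1. ∎
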